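\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Har}{\underline{H}_!(X,\Z)^\Gamma}
\newcommand{\GX}{\Gamma\backslash X}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\title[Harmonic Cochains and Homology]{Harmonic Cochains and the Homology of Drinfeld Modular Groups}
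\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

In \cite{GR}, Gekeler and Reversat uniformized the Jacobians of Drinfeld modular curves. Let $K$ be a global function field with constant field $\F_q$, let $\infty$ be a place of degree $\delta$, and let $A$ be the ring of functions regular away from $\infty$. An arithmetic group $\Gamma\subset GL_2(K)$ acts on the Bruhat--Tits tree $X$ at $\infty$, and the period lattice of the Jacobian is $\overline\Gamma=\Gamma^{\mathrm{ab}}/\text{torsion}$. This lattice is compared with the integral cusp forms by a homomorphism
$$j:\overline\Gamma\lra\Har$$
to the group of cuspidal harmonic cochains. Gekeler and Reversat proved that $j$ is injective with finite cokernel, and left open whether it is always bijective. We settle this question: $j$ is bijective for every $\Gamma$ if and only if $\delta$ is odd.

The question makes sense in every rank. Indeed $\overline\Gamma=H_1(\GX,\Z)$, and an arithmetic subgroup of $GL_r(K)$, acting on its building $X$, has an injective map
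$$j:H_{r-1}(\GX,\Z)\lra\Har$$
defined by the same formula.

\medskip

\noindent{\bf Theorem.} ({\em cf.} Theorems \ref{exponent} and \ref{sharp}) {\em Let $r\ge2$, and put
$$g=\gcd(r,\delta),\qquad N=\frac{q^g-1}{q-1}.$$
For every arithmetic subgroup of $GL_r(K)$, the cokernel of $j$ is annihilated by $N$. There is a congruence subgroup of $GL_r(A)$ for which it has exponent exactly $N$.}

\medskip

When $r$ is prime we determine the cokernel itself, for every $\Gamma$ (Theorems \ref{oddprime} and \ref{ranktwo}). For the Hecke congruence subgroups of $GL_2(A)$ the answer involves the kernel $\cP$ of the norm map $\Pic(A\otimes\F_{q^2})\to\Pic(A)$, and the number $\omega$ of primes dividing the level.

\medskip

\noindent{\bf Theorem.} ({\em cf.} Theorem \ref{hecke}) {\em For $\Gamma=\Gamma_0(\fn)\subset GL_2(A)$ we have $\coker j\cong(\Z/(q+1))^c$. If $\delta$ is odd, or if a prime of odd degree divides $\fn$, then $c=0$. Otherwise
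$$c=\begin{cases}2^{\omega-1}|\cP| & \fn\ne A\\[2pt] \frac12\bigl(|\cP|-|\cP[2]|\bigr) & \fn=A.\end{cases}$$}

\medskip

Thus $j$ can fail to be surjective over a rational function field, and it can fail for $GL_2(A)$ itself. As a consequence, when $\delta$ is even there are holomorphic theta functions which are not constant multiples of the usual infinite products. For composite $r$ we obtain the optimal exponent, but we do not determine the structure of the cokernel.

The earlier results concern $r=2$. It is shown in \cite{GR} that the cokernel has order prime to the characteristic $p$, and that it vanishes when $\Gamma$ has only $p$-torsion modulo scalars. Gekeler and Nonnengardt \cite{GN} proved bijectivity for $\Gamma_0(\fn)$ over $A=\F_q[T]$, where $\delta=1$. In higher rank, harmonic cochains were studied with coefficients of characteristic zero by Garland \cite{garland} and Harder \cite{harder}. Kondo and Yasuda \cite{KY} treat a different integral question, the index of the modular symbols in the Borel--Moore homology of $\GX$.

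Surjectivity of $j$ means that the value of a cochain on a chamber is divisible by the order of the stabilizer modulo scalars. To prove such a divisibility we express the value as a sum over a large sphere in the building, and let a Sylow subgroup of the stabilizer act on the sphere. For $p$-groups the action is free. For the other groups the fixed chamber can be pushed into a cusp, unless the group lies in a constant field extension of $K$. In that case the fixed set may have compact image in $\GX$, and this is the source of the cokernel.

The paper is arranged as follows. Section \ref{setup} defines $j$ and collects some facts about stabilizers. Section \ref{partone} gives a first counterexample in rank two. Section \ref{averaging} contains the summation formula, from which the bound on the exponent is deduced in Section \ref{divisibility}. In Section \ref{flats} we show that the bound is attained. Sections \ref{prime} and \ref{parttwo} describe the cokernel in prime rank, and in Section \ref{computation} we compute it for $\Gamma_0(\fn)$.

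\medskip

\noindent{\em Notation.} The completion $K_\infty$ has valuation ring $\cO$, uniformizer $\pi$, and residue field $k_\infty$ of order $q^\delta$. We put $V=K^r$ and $V_\infty=K_\infty^r$. A subgroup $\Gamma\subset GL_r(K)$ is {\em arithmetic} if it is commensurable with $GL_r(A)$. Its subgroup of scalars is denoted by $Z$. For $S\subset M_r(K)$, we write $\F_q[S]$ for the $\F_q$-algebra generated by $S$. For a nonzero ideal $\fn$, the group $\Gamma_0(\fn)$ consists of the matrices in $GL_r(A)$ whose last row is congruent to $(0,\dots,0,*)$ modulo $\fn$.

\section{The Map $j$}\label{setup}

Let $X$ be the building of $PGL_r(K_\infty)$; see \cite{AB} for the standard facts used below. Its vertices are the homothety classes of $\cO$-lattices in $V_\infty$, and its chambers correspond to the periodic chains
$$\cdots\supsetneq\Lambda_0\supsetneq\Lambda_1\supsetneq\cdots\supsetneq\Lambda_r=\pi\Lambda_0\supsetneq\cdots.$$
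A {\em panel} is a codimension one face of a chamber. A decomposition of $V_\infty$ into lines determines an apartment, the full subcomplex on the lattices which split along these lines. Each vertex has a type in $\Z/r$.

Fix an arithmetic group $\Gamma$. Every element of $\Gamma$ has a power in $GL_r(A)$, so its determinant lies in $\F_q^\times$. Hence $Z\subset\F_q^\times$, the group $\Gamma$ preserves types, and the stabilizer $\Gamma_\sigma$ of a simplex $\sigma$ preserves each lattice of $\sigma$. As $\Gamma$ is discrete, $\Gamma_\sigma$ is finite. Put
$$n(\sigma)=[\Gamma_\sigma:Z].$$

A function $\varphi$ on the chambers is {\em harmonic} if $\sum_{C\supset\tau}\varphi(C)=0$ for every panel $\tau$. The group $\Har$ consists of the $\Z$-valued harmonic functions which are $\Gamma$-invariant and supported on finitely many $\Gamma$-orbits.

Orient the simplices by ordering the types. A chain of dimension $r-1$ in $\GX$ is then a $\Gamma$-invariant function $z$ on the chambers, supported on finitely many orbits. It is a cycle if, for every panel $\tau$, the sum of $z$ over the $\Gamma_\tau$-orbits of chambers containing $\tau$ is zero. For an integral cycle $z$, define
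$$j(z)(C)=n(C)z(C).$$

For $r=2$ this is the map of \cite[\S3.3]{GR}. In that case, the quotient of $\Gamma$ by the subgroup generated by its finite stabilizers is the fundamental group of $\GX$ \cite{serre}, so $\overline\Gamma=H_1(\GX,\Z)$. The cochain attached in \cite{GR} to $\alpha\in\Gamma$ is the sum of the $\Gamma/Z$-translates of a path from a vertex $v$ to $\alpha v$. Its value on an edge $C$ is $n(C)$ times the multiplicity of $C$ in the projected path.

\begin{lemma}\label{criterion}
The map $j$ is an injection $H_{r-1}(\GX,\Z)\to\Har$. A cochain $\varphi\in\Har$ lies in its image if and only if $n(C)$ divides $\varphi(C)$ for all $C$. If $r=2$, then $\varphi\mapsto\varphi/n$ identifies $\coker j$ with
$$\{\bar z\in H_1(\GX,\Q/\Z):n\bar z=0\}.$$
\end{lemma}

\begin{proof}
For a rational chain $z$ and a panel $\tau$ we have
$$\sum_{C\supset\tau}n(C)z(C)=n(\tau)\sum_{C\supset\tau\ \mathrm{mod}\ \Gamma_\tau}z(C),$$
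because the $\Gamma_\tau$-orbit of $C$ has $n(\tau)/n(C)$ elements. So $z\mapsto nz$ identifies $\Har$ with the group of rational cycles $z$ for which $nz$ is integral. This proves the first two assertions. The third holds because every $\Q/\Z$-cycle in a graph lifts to a rational cycle.
\end{proof}

\begin{lemma}\label{stabilizer}
Let $C$ be a chamber.
\begin{enumerate}
\item[(a)] The group $\Gamma_C$ has a normal $p$-subgroup $P$ such that $\Gamma_C/P$ is abelian of exponent dividing $q^\delta-1$.
\item[(b)] If $\gamma\in\Gamma_C$ and $\F=\F_q[\gamma]$ is a field of degree $r$ over $\F_q$, then $\Gamma_C\subset\F^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
The action on the successive quotients of the lattice chain gives a homomorphism $\Gamma_C\to(k_\infty^\times)^r$. Its kernel $P$ is a finite subgroup of a pro-$p$ group. This proves (a).

In (b), the algebra $L=K\otimes_{\F_q}\F$ is a field, and $V$ is a line over $L$. The fixed space of $P$ in $V$ is nonzero and $\gamma$-invariant, so it is all of $V$, and $P=1$. Thus $\Gamma_C$ is abelian and lies in the centralizer $L^\times$ of $\gamma$. The torsion subgroup of $L^\times$ is $\F^\times$.
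\end{proof}

We shall construct cochains from apartments. Let $L\subset M_r(K)$ be a field of degree $r$ over $K$ in which $\infty$ splits completely. Then $L\otimes_KK_\infty\cong K_\infty^r$ decomposes $V_\infty$ into lines, and we denote the resulting apartment by $\cA_L$. Let $\varepsilon$ be a function on the chambers of $\cA_L$ with values $\pm1$, taking opposite values on adjacent chambers. Extended by zero, $\varepsilon$ is harmonic on $X$.

An element of $\Gamma$ stabilizing $\cA_L$ acts on it through the affine Weyl group, and so multiplies $\varepsilon$ by the sign of the induced permutation of the lines. In particular, $\Gamma\cap L^\times$ preserves $\varepsilon$.

\begin{lemma}\label{periodic}
The group $\Gamma\cap L^\times$ has finitely many orbits on the chambers of $\cA_L$. Let $\Delta$ be a subgroup of $\Gamma$ which contains $\Gamma\cap L^\times$ and preserves $\varepsilon$. Then
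$$\varphi_\Delta=\sum_{\gamma\in\Gamma/\Delta}\gamma\varepsilon$$
belongs to $\Har$. If $C\subset\cA_L$, and if every $\gamma\in\Gamma$ with $\gamma C\subset\cA_L$ lies in $\Delta$, then $\varphi_\Delta(C)=\varepsilon(C)$.
\end{lemma}

\begin{proof}
The group $\Gamma\cap L^\times$ is commensurable with the unit group of the integral closure of $A$ in $L$. By Dirichlet's unit theorem it acts on $\cA_L$ through a lattice of translations of rank $r-1$, which gives the first assertion. Since chamber stabilizers are finite, only finitely many terms of the sum are nonzero on a given chamber. The sum is therefore harmonic, invariant, and supported on finitely many orbits. Under the last hypothesis only the trivial coset contributes at $C$.
\end{proof}

\section{The $GL_2$ Case, Part I}\label{partone}

A first counterexample can be written down at once. We use the following description of the Hecke groups, valid for every $r\ge2$. The group $\Gamma_0(\fn)$ is the stabilizer in $GL_r(A)$ of $A^{r-1}\oplus\fn$. Elementary matrices act transitively on the unimodular rows over the finite ring $A/\fn$, and they lift to $A$. Hence
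\begin{equation}\label{transitive}
\text{$GL_r(A)$ is transitive on the $Y\subset A^r$ with $A^r/Y\cong A/\fn$.}
\end{equation}

\begin{prop}\label{first}
Suppose that $r=2$, that $\delta$ is even, and that $\fp$ is a prime of $A$ of even degree. Then $j$ is not surjective for $\Gamma=\Gamma_0(\fp)$.
\end{prop}

\begin{proof}
Put $A'=A\otimes\F_{q^2}$ and $L=K\otimes\F_{q^2}$, and denote the nontrivial automorphism of $L/K$ by a bar. Both $\infty$ and $\fp$ split in $L$; write $\fp A'=\fP\overline\fP$. By (\ref{transitive}) we may identify $\Gamma$ with the group of $A$-linear automorphisms of $A'$ which preserve $\fP$. It contains $\Delta=A'^\times=\Gamma\cap L^\times$.

The subgroup $\F_{q^2}^\times$ fixes every edge of the line $\cA_L$. By Lemma \ref{stabilizer}(b), it is the whole stabilizer of each such edge. So an element of $\Gamma$ which carries an edge of $\cA_L$ into $\cA_L$ normalizes $\F_{q^2}^\times$. It therefore has the form $x\mapsto ax$ or $x\mapsto a\bar x$, with $a\in A'^\times$. The second form is impossible, since it sends $\fP$ to $\overline\fP$.

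By Lemma \ref{periodic}, $\varphi_\Delta(C)=\pm1$ for every edge $C$ of $\cA_L$, whereas $n(C)=q+1$. Now apply Lemma \ref{criterion}.
\end{proof}

\section{A Summation Formula}\label{averaging}

We return to arbitrary $r$. A decomposition $V_\infty=W_1\oplus\cdots\oplus W_s$ is {\em adapted} to a chamber $C$ if each lattice of $C$ is the sum of its intersections with the $W_i$. Given such a decomposition, put
$$\fu=\bigoplus_{i<k}\Hom(W_k,W_i),\qquad U=1+\fu.$$
Let $t$ be the automorphism which acts on $W_i$ as $\pi^{s-i}$. For a chamber $D$, let $U_D$ be its stabilizer in $U$.

We have $U_C=1+\fu_C$, where $\fu_C$ consists of the elements of $\fu$ preserving every lattice of $C$. The module $\fu_C$ is a direct sum of $\cO$-lattices in the spaces $\Hom(W_k,W_i)$, and conjugation by $t$ acts on $\Hom(W_k,W_i)$ as $\pi^{k-i}$. Thus the groups $U_{t^mC}=t^mU_Ct^{-m}$, $m\ge0$, decrease and form a basis of neighborhoods of $1$ in $U$.

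The next formula is a form of the standard fact that the Iwahori--Hecke algebra acts on harmonic cochains by the sign character; compare \cite{borel}.

\begin{prop}\label{sum}
If $\varphi$ is harmonic and $m\ge1$, then
$$\varphi(C)=\pm\sum_{u\in U_C/U_{t^mC}}\varphi(ut^mC).$$
\end{prop}

\begin{proof}
For $w$ in the affine Weyl group, let $\Sigma_w$ be the set of chambers at Weyl distance $w$ from $C$. Suppose that $x$ is a simple reflection and $\ell(wx)>\ell(w)$. Then $\Sigma_{wx}$ is the disjoint union, over $D\in\Sigma_w$, of the sets of $q^\delta$ chambers which are $x$-adjacent to $D$ and different from it. By induction on the length,
$$|\Sigma_w|=q^{\delta\ell(w)},\qquad\sum_{D\in\Sigma_w}\varphi(D)=(-1)^{\ell(w)}\varphi(C).$$

Take for $w$ the Weyl distance from $C$ to $t^mC$. Choose in each $W_i$ a basis which splits the lattice chain induced by $C$. These bases define an apartment containing $C$, on which $t$ acts as a translation. Counting the walls between $C$ and $t^mC$ gives
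$$\ell(w)=m\sum_{i<k}(k-i)\dim W_i\,\dim W_k.$$
The map $u\mapsto1+u$ carries a Haar measure of $\fu$ to one of $U$. The description of the stabilizers above therefore gives $[U_C:U_{t^mC}]=q^{\delta\ell(w)}$. So the orbit $U_Ct^mC$, which is contained in $\Sigma_w$, is equal to it.
\end{proof}

\section{Divisibility}\label{divisibility}

Throughout this section, $\varphi$ belongs to $\Har$. We treat the prime $p$ first.

\begin{prop}\label{ppart}
If $P$ is a $p$-subgroup of $\Gamma_C$, then $|P|$ divides $\varphi(C)$.
\end{prop}

\begin{proof}
Since $K$ has characteristic $p$, the group $P$ acts unipotently on some complete flag in $V$. A chamber and a complete flag always lie in a common apartment. Hence there is a decomposition of $V_\infty$ into lines which is adapted to $C$ and for which $P\subset U_C$.

The set of elements $u^{-1}\gamma u$, with $u\in U_C$ and $1\ne\gamma\in P$, is compact and does not contain $1$. For large $m$ it is disjoint from $U_{t^mC}$, and then $P$ acts freely on $U_C/U_{t^mC}$. As $\varphi$ is $P$-invariant, the sum in Proposition \ref{sum} is divisible by $|P|$.
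\end{proof}

Now let $\ell\ne p$ be a prime. By Lemma \ref{stabilizer}(a), an $\ell$-subgroup $S$ of $\Gamma_C$ is abelian, of exponent dividing $q^\delta-1$. Consequently $\F_q[S]$ is a product of finite fields whose degrees over $\F_q$ divide $\delta$.

\begin{prop}\label{lpart}
Let $S$ be an $\ell$-subgroup of $\Gamma_C$. Let $M$ be an integer which is divisible by $[S':S'\cap Z]$ for every subgroup $S'\subset S$ such that $\F_q[S']$ is a field. Then $[S:S\cap Z]$ divides $M\varphi(C)$.
\end{prop}

\begin{proof}
We use induction on $|S|$, for all chambers at once. If $\F_q[S]$ is a field, there is nothing to prove. Otherwise choose an idempotent $e\ne0,1$ in $\F_q[S]$, and put
$$W_1=eV_\infty,\qquad W_2=(1-e)V_\infty.$$
These subspaces are defined over $K$ and are stable under $S$. The decomposition is adapted to $C$, since $\F_q[S]$ preserves every lattice of $C$. We apply Proposition \ref{sum} to it.

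We claim first that $\varphi(t^mC)=0$ for large $m$. The group $U^-=1+\Hom(W_1,W_2)$ is defined over $K$, so its intersection with the arithmetic group $\Gamma$ is infinite. Conjugation by $t$ acts on $\Hom(W_1,W_2)$ as $\pi^{-1}$. The stabilizers of the chambers $t^mC$ in $U^-$ therefore increase and exhaust $U^-$. It follows that $|\Gamma_{t^mC}|\to\infty$. The orders of the stabilizers are bounded on the support of $\varphi$, and the claim follows. Fix such an $m$.

The group $S$ commutes with $t$, so it fixes $t^mC$. The chambers occurring in Proposition \ref{sum} are thus in $S$-equivariant bijection with $\fu_C/\pi^m\fu_C$, on which $S$ acts by conjugation. An element $u\in\Hom(W_2,W_1)$ commuting with $S$ commutes with $e$, so that $u=eu=ue=0$. Since $|S|$ is invertible in $\cO$, we obtain
$$(\fu_C/\pi^m\fu_C)^S=\fu_C^S/\pi^m\fu_C^S=0.$$
Hence $t^mC$ is the only chamber in the sum which is fixed by $S$, and it contributes nothing.

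Any other chamber $D$ in the sum has a stabilizer $S_D$ with $S\cap Z\subset S_D\subsetneq S$. Its orbit contributes $[S:S_D]\varphi(D)$. By induction, $[S_D:S\cap Z]$ divides $M\varphi(D)$. So $M$ times the contribution of each orbit is divisible by $[S:S\cap Z]$.
\end{proof}

\begin{theorem}\label{exponent}
Let $g=\gcd(r,\delta)$ and $N=(q^g-1)/(q-1)$. Then $N$ annihilates $\coker j$. In particular, $j$ is an isomorphism if $r$ and $\delta$ are relatively prime.
\end{theorem}

\begin{proof}
Let $S'$ be an $\ell$-subgroup of a chamber stabilizer, with $\ell\ne p$, and suppose that $\F=\F_q[S']$ is a field of degree $d$. We have seen that $d\mid\delta$. Also $d\mid r$, because $V$ is a vector space over the field $K\otimes_{\F_q}\F$. Thus $d\mid g$. The group $S'/(S'\cap Z)$ embeds in $\F^\times/\F_q^\times$, whose order divides $N$.

We may therefore take $M=N$ in Proposition \ref{lpart}. Applying Propositions \ref{ppart} and \ref{lpart} to the Sylow subgroups of $\Gamma_C$, we find that $n(C)$ divides $N\varphi(C)$ for every $C$. By Lemma \ref{criterion}, $N\varphi$ lies in the image of $j$.
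\end{proof}

\section{Compact Flats}\label{flats}

To see that the bound is attained, we use a compact flat which is fixed pointwise by $\F_{q^g}^\times$. We pass to a congruence subgroup to prevent cancellation, as in the construction of geometric cycles by Millson and Raghunathan \cite{MR}.

\begin{theorem}\label{sharp}
For every $K$, $\infty$ and $r\ge2$, there is a congruence subgroup $\Gamma\subset GL_r(A)$ for which $\coker j$ has exponent $N$.
\end{theorem}

\begin{proof}
Put $K'=K\otimes\F_{q^g}$ and $A'=A\otimes\F_{q^g}$. Since $g\mid\delta$, the place $\infty$ splits completely in $K'$. By weak approximation and Hensel's lemma, there is a monic polynomial of degree $r/g$ over $K'$ which has distinct roots in each completion above $\infty$ and is Eisenstein at one other place. Multiplying a root by a nonzero element of $A$, we obtain an element $\theta$ integral over $A'$.

The field $L=K'(\theta)$ has degree $r$ over $K$, and $\infty$ splits completely in it. The order $R=A'[\theta]$ is free of rank $r$ over $A$. Identify it with $A^r$, so that $L\subset M_r(K)$. Then $L$ is the centralizer of $R$, and $L\cap GL_r(A)=R^\times$.

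Fix a chamber $C$ of $\cA_L$. By Lemma \ref{periodic} and the finiteness of stabilizers, the set
$$\{\gamma\in GL_r(A):\gamma C\subset\cA_L\}$$
is a finite union of cosets $R^\times,R^\times\gamma_1,\dots,R^\times\gamma_k$, with $\gamma_i\notin R^\times$. None of the $\gamma_i$ centralizes $R$. We may therefore choose a nonzero ideal $\fn$ such that none of them centralizes the image of $R$ in $M_r(A/\fn)$.

Let $\Gamma$ be the group of elements of $GL_r(A)$ which do centralize this image. It is a congruence subgroup containing $\Delta=R^\times$, and it meets none of the cosets $R^\times\gamma_i$. Lemma \ref{periodic} gives $\varphi_\Delta(C)=\pm1$. On the other hand $\F_{q^g}^\times\subset\Gamma_C$, so $N$ divides $n(C)$. By Lemma \ref{criterion}, the order of $\varphi_\Delta$ in $\coker j$ is a multiple of $N$. Theorem \ref{exponent} completes the proof.
\end{proof}

\section{Prime Rank}\label{prime}

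In this section $r$ is prime. In view of Theorem \ref{exponent}, we assume that $r\mid\delta$.

Call a subgroup $E\subset\Gamma$ {\em elliptic} if $E\ne Z$ and $E=\Gamma\cap\F^\times$ for some $\F_q$-subalgebra $\F\subset M_r(K)$ isomorphic to $\F_{q^r}$. Every element of $E-Z$ generates $\F$, because $r$ is prime. The place $\infty$ splits completely in $L=K\otimes_{\F_q}\F$. We write $\cA_E$ for the apartment $\cA_L$, choose a sign function $\varepsilon_E$ on it, and put $n_E=[E:Z]$. Let $\cN_E$ be the normalizer of $E$ in $\Gamma$. A chamber is {\em elliptic} if it lies in some $\cA_E$.

\begin{lemma}\label{fixed}
The simplices fixed by an element of $E-Z$ are exactly those of $\cA_E$. Every chamber $C$ of $\cA_E$ has $\Gamma_C=E$.
\end{lemma}

\begin{proof}
A lattice is preserved by $\gamma\in E-Z$ if and only if it is a module over $\F\otimes_{\F_q}\cO\cong\cO^r$. This means that it splits along the lines defining $\cA_E$. The second assertion now follows from Lemma \ref{stabilizer}(b).
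\end{proof}

Thus an elliptic chamber lies in a unique $\cA_E$, and an element of $\Gamma$ which carries a chamber of $\cA_E$ into $\cA_E$ belongs to $\cN_E$.

\begin{prop}\label{residues}
Let $\varphi\in\Har$.
\begin{enumerate}
\item[(a)] If $C$ is not elliptic, then $n(C)$ divides $\varphi(C)$.
\item[(b)] For each elliptic subgroup $E$ there is an element $a_E(\varphi)\in\Z/n_E$ such that $\varphi\equiv a_E(\varphi)\varepsilon_E\pmod{n_E}$ on $\cA_E$.
\end{enumerate}
Consequently, $\varphi$ lies in the image of $j$ if and only if all the $a_E(\varphi)$ vanish.
\end{prop}

\begin{proof}
Let $S'\subset\Gamma_C$, and suppose that $\F_q[S']$ is a field. Its degree divides $r$. If the degree is $r$, then $C$ is elliptic by Lemma \ref{fixed}. So in (a) the degree is $1$, that is, $S'\subset Z$. We may then take $M=1$ in Proposition \ref{lpart}, and together with Proposition \ref{ppart} this proves (a).

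For (b), let $\tau$ be a panel of $\cA_E$, and let $C,C'$ be the two chambers of $\cA_E$ containing it. By Lemma \ref{fixed}, $E/Z$ acts freely on the other chambers containing $\tau$. Harmonicity gives $\varphi(C)+\varphi(C')\equiv0\pmod{n_E}$. Since any two chambers of $\cA_E$ are joined by a gallery in $\cA_E$, (b) follows. The last assertion is Lemma \ref{criterion}.
\end{proof}

We say that $E$ is {\em orientable} if $\cN_E$ preserves $\varepsilon_E$. The group $\cN_E$ acts on $\F$ through $\Gal(\F/\F_q)$, and hence permutes the lines of $\cA_E$ by powers of an $r$-cycle. It follows that every $E$ is orientable when $r$ is odd. When $r=2$, it is orientable if and only if $\cN_E$ centralizes $E$.

For orientable $E$, apply Lemma \ref{periodic} with $\Delta=\cN_E$. We obtain a cochain $\varphi_E\in\Har$ which equals $\varepsilon_E$ on $\cA_E$ and vanishes outside the $\Gamma$-translates of $\cA_E$. Therefore
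\begin{equation}\label{dual}
a_E(\varphi_E)=1,\qquad a_{E'}(\varphi_E)=0\ \text{ if $E'$ is not conjugate to $E$.}
\end{equation}

\begin{theorem}\label{oddprime}
If $r$ is an odd prime dividing $\delta$, then
$$\coker j\cong\bigoplus_E\Z/n_E,$$
where $E$ runs over the conjugacy classes of elliptic subgroups of $\Gamma$.
\end{theorem}

\begin{proof}
A cochain $\varphi\in\Har$ is supported on finitely many orbits, so $a_E(\varphi)$ is nonzero for only finitely many classes $E$. The map $\varphi\mapsto(a_E(\varphi))_E$ has kernel $\operatorname{im}j$ by Proposition \ref{residues}, and it is surjective by (\ref{dual}).
\end{proof}

\section{The $GL_2$ Case, Part II}\label{parttwo}

Let $r=2$ and let $\delta$ be even. It remains to account for the subgroups $E$ which are not orientable. For such an $E$, the group $\cN_E$ acts cocompactly on the line $\cA_E$ and contains reflections. These fix vertices, because types are preserved. So $\cN_E\backslash\cA_E$ is a finite path. Its edges map injectively to $\GX$, and its ends map to vertices $v_E,v_E'$, which may coincide.

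Let $\cG$ be the graph with one edge joining $v_E$ to $v_E'$ for each conjugacy class of nonorientable $E$ with $n_E$ even. Since $n_E$ divides $q+1$, this graph is empty when $q$ is even.

\begin{theorem}\label{ranktwo}
Let $\Gamma\subset GL_2(K)$ be arithmetic. If $\delta$ is odd, then $j$ is an isomorphism. If $\delta$ is even, then
$$\coker j\cong H_1(\cG,\Z/2)\oplus\bigoplus_E\Z/n_E,$$
where $E$ runs over the conjugacy classes of orientable elliptic subgroups.
\end{theorem}

\begin{proof}
The first statement is a case of Theorem \ref{exponent}. For the second, use Lemma \ref{criterion} to regard $\coker j$ as the group of $\Q/\Z$-cycles $\bar z$ with $n\bar z=0$. By Proposition \ref{residues}, such a cycle vanishes off the elliptic edges and equals $a_E\varepsilon_E/n_E$ on $\cA_E$. By (\ref{dual}), the orientable classes split off the stated direct sum. A complement consists of the cycles with $a_E=0$ for every orientable $E$.

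If $E$ is not orientable, invariance under a reflection gives $a_E=-a_E$. Thus $\bar z$ is identically $0$ or identically $\frac12$ on $\cA_E$, and the second alternative requires $n_E$ to be even. The chain which equals $\frac12$ on the path $\cN_E\backslash\cA_E$ has boundary $\frac12(v_E+v_E')$. A sum of such chains is therefore a cycle precisely when the corresponding edges of $\cG$ form a cycle modulo $2$.
\end{proof}

We record what this means for theta functions. Let $\Gamma$ be a congruence subgroup and let $\Omega$ be the Drinfeld upper half plane. Van der Put's logarithmic derivative $\rho$ is an equivariant homomorphism from the invertible holomorphic functions on $\Omega$ onto the $\Z$-valued harmonic cochains, and its kernel consists of the constants \cite{vdP}. The {\em holomorphic theta functions} for $\Gamma$ are the invertible functions $f$ with $\rho(f)\in\Har$; see \cite{GR,gekeler}. For $\alpha\in\Gamma$, the product
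$$u_\alpha(z)=\prod_{\gamma\in\Gamma/Z}\frac{z-\gamma z_0}{z-\gamma\alpha z_0}\qquad(z_0\in\Omega)$$
is such a function, and $\rho(u_\alpha)=j(\alpha)$ \cite[\S5]{GR}. Theorem \ref{exponent} and Proposition \ref{first} now give the following.

\begin{cor}
If $\delta$ is odd, every holomorphic theta function is a constant multiple of some $u_\alpha$. If $\delta$ is even, the $(q+1)$st power of every holomorphic theta function has this form. In the latter case, for each prime $\fp$ of even degree, the group $\Gamma_0(\fp)$ has a holomorphic theta function which is not itself of this form. \qed
\end{cor}

\section{Computation}\label{computation}

We conclude with the groups $\Gamma_0(\fn)\subset GL_r(A)$ for prime $r$. Put
$$A'=A\otimes\F_{q^r},\qquad G=\Gal(\F_{q^r}/\F_q),\qquad\cP=\ker\bigl(\Nm:\Pic A'\to\Pic A\bigr),$$
and let $\omega$ be the number of distinct primes dividing $\fn$. The elliptic subgroups are counted by the classical correspondence between embeddings and ideal classes. For $GL_2(A)$ with $\delta$ odd, a count of this kind appears in the work of Mason and Schweizer \cite{MS}.

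\begin{theorem}\label{hecke}
Let $r$ be prime and let $\Gamma=\Gamma_0(\fn)$. Then $j$ is an isomorphism unless $r$ divides $\delta$ and the degree of every prime factor of $\fn$. If $r$ divides all of these, then $\coker j\cong(\Z/N)^c$, where $N=(q^r-1)/(q-1)$ and
$$c=\begin{cases}
r^{\omega-1}|\cP| & \fn\ne A\\[2pt]
|\cP/G| & \fn=A,\ r\text{ odd}\\[2pt]
\frac12\bigl(|\cP|-|\cP[2]|\bigr) & \fn=A,\ r=2.
\end{cases}$$
Here $\cP/G$ denotes the set of $G$-orbits.
\end{theorem}

\begin{proof}
We may assume that $r\mid\delta$. The group $\Gamma$ is the unit group of the ring $R$ of endomorphisms of the pair $(A^r,A^{r-1}\oplus\fn)$. If $E$ is elliptic, then $\F_q[E]\subset R$. Hence $E$ is the whole multiplicative group of this field, and $n_E=N$. The conjugacy classes of elliptic subgroups are thus the $G$-orbits on the set of $\Gamma$-conjugacy classes of $\F_q$-embeddings $\F_{q^r}\to R$. The group $\cN_E$ centralizes $E$ exactly when the corresponding orbit is free.

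A conjugacy class of embeddings is the same as an isomorphism class of pairs of $A'$-modules which are isomorphic over $A$ to $(A^r,A^{r-1}\oplus\fn)$. Such a pair has the form $(I,\fN I)$, with $I$ an invertible module and $\fN$ an ideal of $A'$. Since $A'$ is free over $A$, the determinant of $I$ over $A$ is $\Nm(I)$. By Steinitz's theorem and (\ref{transitive}), the pairs which occur are those satisfying
$$[I]\in\cP,\qquad A'/\fN\cong A/\fn\ \text{ as $A$-modules}.$$

A prime $\fp$ of $A$ splits completely in $A'$ if $r\mid\deg\fp$, and is inert otherwise. The condition on $\fN$ says that every $\fp\mid\fn$ splits and that $\fN$ is obtained by replacing each $\fp$ in the factorization of $\fn$ with one prime above it. If some $\fp\mid\fn$ is inert, there are no elliptic subgroups, and $j$ is an isomorphism. Otherwise there are $r^\omega|\cP|$ pairs $([I],\fN)$, on which $G$ acts naturally.

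If $\fn\ne A$, the action on the ideals $\fN$ is free. There are then $r^{\omega-1}|\cP|$ classes of elliptic subgroups, all orientable, and we apply Theorem \ref{oddprime} or Theorem \ref{ranktwo}. If $\fn=A$ and $r$ is odd, we apply Theorem \ref{oddprime}.

Finally, let $\fn=A$ and $r=2$. Since $I\bar I=\Nm(I)A'$, the group $G$ acts on $\cP$ by inversion. So there are $\frac12(|\cP|-|\cP[2]|)$ orientable classes, and we must show that the others contribute nothing.

Let $E$ be nonorientable, let $v$ be a vertex of $\cA_E$ fixed by a reflection in $\cN_E$, and put $B=\F_q[\Gamma_v]\subset M_2(A)$. This is a finite noncommutative algebra. It preserves no proper nonzero subspace of $V$, since $E$ preserves none. Hence its radical is zero and it has no nontrivial central idempotent, so $B\cong M_a(\F_{q^b})$ with $a\ge2$. As $V$ is a module over $B\otimes K$, we have $ab\mid2$, and $B\cong M_2(\F_q)$. Moreover $B$ preserves the lattices of $v$, so $B^\times=\Gamma_v$.

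All quadratic subfields of $B$ are conjugate under $B^\times$. Every elliptic edge at $v$ is therefore $\Gamma_v$-equivalent to one of the two edges of $\cA_E$ at $v$, and these two are interchanged by the reflection. Thus the image of $v$ in $\GX$ lies on only one elliptic edge. Every vertex of $\cG$ has valence one, and $H_1(\cG,\Z/2)=0$.
\end{proof}

\noindent{\em Remarks.} 1. Let $K=\F_q(T)$ and $r=\delta=2$. Then $A'$ is a Laurent polynomial ring over $\F_{q^2}$, so $\cP=0$. The map $j$ is bijective for $GL_2(A)$, while for $\Gamma_0(\fp)$ with $\deg\fp$ even its cokernel is cyclic of order $q+1$.

\medskip

\noindent 2. Let $r=2$, and let $K$ be the function field of the elliptic curve
$$y^2=x^3-x^2-1=(x+1)(x^2+x-1)$$
over $\F_3$. The curve has $2$ points over $\F_3$, and hence $12$ points over $\F_9$. Take for $\infty$ the place of degree two formed by the conjugate points $Q,\bar Q$ of order two. The norm from the $\F_9$-points to the $\F_3$-points is surjective, since $Q+\bar Q=(-1,0)$, and so its kernel has order $6$.

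A divisor class over $\F_9$ whose norm is a multiple of $\infty$ can be corrected by a multiple of $Q$ to have trivial norm. It follows that $\cP$ is the quotient of this kernel by the subgroup generated by $Q-\bar Q$, which has order two. Thus $\cP\cong\Z/3$, and for the full modular group $GL_2(A)$ we obtain $\coker j\cong\Z/4$.

\medskip

\noindent 3. If $r$ is an odd prime dividing $\delta$, then $|\cP/G|\ge1$ for every $K$. In this case $j$ is never surjective for $GL_r(A)$. In particular, $H_{r-1}(GL_r(A)\backslash X,\Q)\ne0$.

\end{document}
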